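# Universal four-body bound states in mixed dimensions from a two-body resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinite series of trimers are known in mixed dimensions at $s$-wave resonances whose relative motion is effectively four-dimensional. The three-body criterion for these series excludes the geometry $\{d_A,d_B,d_{\rm int}\}=\{3,3,2\}$, in which atoms move in three dimensions and interact only on a plane. We prove, in the two-channel model, that this geometry has an infinite series of *four-body* bound states in the absence of dimers and trimers. Two bosonic $A$ atoms and two bosonic $B$ atoms bind with $\ln\ln(1/|E_n|)=n\pi/s+O(1)$, where $s^2=\pi^2(m_A+m_B)^2/2m_Am_B-1/4$. The series exists at every mass ratio, and also for four identical bosons, with $s^2=4\pi^2-1/4$. At a narrow resonance we obtain a quantization condition for every level and determine the four-body parameter. There is no series if either species is fermionic.

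---

Three resonant bosons in three dimensions form the Efimov series $\ln|E_n|\propto-n$ [1]. Three planar fermions at a $p$-wave resonance form the super Efimov series $\ln\ln(1/|E_n|)\propto n$ [2], whose counting law was proved by Gridnev [3]. Building on the mixed-dimensional systems of Nishida and Tan [4], Zhang and Yu [5] found trimers with $\ln|E_n|\propto-n^2$ at a two-body $s$-wave resonance, for $\{d_A,d_B,d_{\rm int}\}=\{2,2,0\}$ and $\{2,3,1\}$. Sun and Zhang [6] recently obtained further trimer laws, including a double exponential one, by giving the particles long-range hopping.

Infinite series of four-body states without trimers are harder to obtain. In free three-dimensional space there is none for four bosons [7], and none was found for $2+2$ fermions [8]. The series for $3+1$ fermions requires a mass ratio between $13.384$ and $13.607$ [9]. Nishida's four-body series [10,11] require a *three-body* resonance, as does the existence theorem of Rau and Schulz [12].

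Here we show that a two-body resonance alone is enough for bosons. Reference [5] selects its series by two conditions. The first, $d_A+d_B-d_{\rm int}+2\ell=4$, makes the dimer propagator logarithmic. The second, $d_B-d_{\rm int}+2\ell=2$, makes the atom–dimer coupling marginal. The geometry $\{3,3,2\}$ with $\ell=0$ meets the first and fails the second. Its dimers, however, move in two dimensions, so the *dimer–dimer* coupling is marginal. To our knowledge, the result is the first infinite series of four-boson states produced by a two-body resonance alone and with no trimers. We establish it by proof, and at a narrow resonance the parameter $\theta$ that a renormalization group analysis leaves free is also determined.

***Universal limit cycle.*** We rescale the momenta of the $A$ and $B$ atoms to $u=(u_\parallel,k)$ and $v=(v_\parallel,l)$ in $\mathbb R^2\times\mathbb R$, so that their kinetic energies are $|u|^2$ and $|v|^2$. With $\tan^2\alpha=\gamma=m_B/m_A$, a pair has the orthogonal coordinates

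$$K=u_\parallel\cos\alpha+v_\parallel\sin\alpha,\qquad r=(q,k,l)\in\mathbb R^4,\qquad q=u_\parallel\sin\alpha-v_\parallel\cos\alpha .$$

The Hamiltonian is

$$H=\int|u|^2A^\dagger A+\int|v|^2B^\dagger B+\int(|K|^2+\nu)D^\dagger D+g\int d^3u\,d^3v\,\chi(r)\left[A^\dagger(u)B^\dagger(v)D(K)+{\rm H.c.}\right].\tag1$$

This is the general model of Ref. [5] for $\{3,3,2\}$, with no bare three-body term and with the cutoff imposed by a form factor. The cutoff energy is our unit. We allow any $0\le\chi\le1$ that is continuous in the unit ball, vanishes outside it, and obeys $1-\chi(r)\le C|r|$. In each few-body sector the coupling is bounded, so $H$ is self-adjoint. We work at zero total in-plane momentum.

Write $a=|r|^2$ and $\lambda=\pi^2g^2$, and let $W(a)$ be the spherical average of $\chi^2$. The resonance is at $\nu=g^2\int d^4r\,\chi^2/a$. There the inverse dimer propagator at energy $-E<0$ is

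$$T(E)=E+\nu-g^2\!\int\! \frac{\chi^2d^4r}{a+E}=E\,Z(E),\qquad Z(E)=1+\lambda\int_0^1\frac{W(a)\,da}{a+E}.\tag2$$

Since $T>0$, there is no two-body bound state. The logarithm in $Z$ is the familiar one of a four-dimensional resonance [13]. We will use

$$Z\ge1,\qquad |Z-z|\le C\lambda,\qquad z(E)\equiv1+\lambda\ln_+(1/E),$$

where $\ln_+=\max(\ln,0)$. Constants $C$ depend only on $\gamma$, $\chi$ and an upper bound for $\lambda$. Small $\lambda$ is a narrow resonance, the weak-coupling regime used in Ref. [5].

The following picture motivates the result but is not used in the proof. Two dimers attract by exchanging a constituent. The amplitude for this grows like $z$, while each dimer has spectral weight $1/z$. As for the super Efimov trimers [2], one is led to an equation of the form $\phi''(z)=-c\,\phi/z^2$. We will find

$$c=\frac{2\pi^2}{\sin^22\alpha}=\frac{\pi^2(1+\gamma)^2}{2\gamma},\qquad s\equiv\sqrt{c-\tfrac14}.\tag3$$

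Because $c\ge2\pi^2>1/4$, the logarithmic derivative $z\phi'/\phi=\frac12+s\cot(s\ln z)$ runs on a limit cycle at every mass ratio.

**Theorem 1.** *There is $\lambda_0>0$, depending only on $\gamma$ and $\chi$, such that the following hold for $0<\lambda\le\lambda_0$.*

*(a) No two or three atoms are bound.*

*(b) If both species are bosons, the negative spectrum of $AABB$ consists of simple eigenvalues $E_1<E_2<\dots\to0$, and for every $n\ge1$*

$$s\ln\left[1+\lambda\ln\frac1{|E_n|}\right]=n\pi-\arctan2s-\vartheta_n,\qquad|\vartheta_n|\le C\lambda .\tag4$$

*The sequence $\vartheta_n$ has a limit $\vartheta_\infty$. Hence $\ln|E_n|\sim-e^{n\pi/s+\theta}$ with $\theta=-\ln\lambda-(\arctan2s+\vartheta_\infty)/s$.*

*(c) If either species is fermionic, $AABB$ has no negative spectrum.*

***Four-body bound states.*** Let $N(\varepsilon)$ be the dimension of the spectral subspace of $AABB$ below $-\varepsilon$, with $0<\varepsilon\le1$. As in proofs of the Efimov effect [14], we express it as the negative index of a reduced quadratic form.

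A state has three components: $\psi_2(P)$ for two dimers, $\psi_1(P,r)$ for a dimer and two atoms, and $\psi_0(P,r_1,r_2)$ for four atoms. Here $P=(K_1-K_2)/\sqrt2$. Let $\Pi_j$ exchange the two atoms of species $j$, and let $\eta_j=\pm1$ be their statistics. Define

$$\sigma=\eta_B\Pi_B,\qquad\tau=\eta_A\eta_B\Pi_A\Pi_B,\qquad (J\psi_1)(P,r_1,r_2)=\chi(r_1)\psi_1(P,r_2),$$

$$E=|P|^2+\varepsilon,\qquad Y=E+a,\qquad R=(E+a_1+a_2)^{-1}.$$

The operator $\Pi_A\Pi_B$ sends $(P,r_1,r_2)$ to $(-P,r_2,r_1)$, and $\psi_2$ has parity $\eta_A\eta_B$. The coupling in Eq. (1) maps $\psi_2$ to $\sqrt2g\chi\psi_2$ and $\psi_1$ to $\frac g2(1+\tau)(1+\sigma)J\psi_1$. Since $R$ is positive and commutes with the exchanges, completing the square in $\psi_0$ leaves

$$\mathcal F=\int(E+2\nu)|\psi_2|^2+2\sqrt2g\,{\rm Re}\langle\psi_1,\chi\psi_2\rangle+\langle\psi_1,[T(Y)-g^2(X_\tau+X_A+X_B)]\psi_1\rangle,\tag5$$

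where $X_\tau=J^\dagger\tau RJ$ and $X_j=\eta_jJ^\dagger\Pi_jRJ$. The negative index of $\mathcal F$ is $N(\varepsilon)$, and its kernel corresponds to the eigenspace of $H$ at $-\varepsilon$.

**Lemma 1.** *Each of the three operators $X$ obeys $\|Y^{-1/2}XY^{-1/2}\|\le C$ for all $\varepsilon>0$.*

*Proof.* In suitable orthogonal coordinates $(\kappa,\zeta)$ for the argument of $\psi_1$, each form is, up to a sign,

$$\int d\kappa\,d\zeta\,d^4r\;\frac{\chi(r)\chi(r')\,\psi_1^*(\kappa,\zeta)\,\psi_1(\pm\kappa,\zeta')}{\varepsilon+|\kappa|^2+|\zeta|^2+|r|^2},\tag6$$

where $(\zeta,r)\mapsto(\zeta',r')$ is an orthogonal involution. For $X_\tau$ we have $\kappa=P$ and $\zeta'=r\in\mathbb R^4$. For $X_j$, $\kappa\in\mathbb R^3$ is the Jacobi momentum of the atom that takes no part in the exchange, and $\zeta\in\mathbb R^3$ is the atom–dimer relative momentum.

At fixed $\zeta$, the map $r\mapsto\zeta'$ has full rank, equal to 4 or 3. Scaling therefore gives

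$$\int \frac{d^4r\;|\zeta'|^{-5/2}}{|\zeta|^2+|r|^2}\le C|\zeta|^{-1/2}.$$

The integral converges because $2<5/2<3$. The Schur test with weight $(|\zeta|/|\zeta'|)^{5/2}$ then bounds (6) by $C\int Y|\psi_1|^2$. ∎

Put $\mathcal N_\bullet=g^2T^{-1/2}X_\bullet T^{-1/2}$ for $\bullet=\tau,A,B$. Each is a uniformly bounded operator placed between two factors $(\lambda/Z(Y))^{1/2}$, so $\|\mathcal N_\bullet\|\le C\lambda$. The three-body problem reduces in the same way to $1-\mathcal N_j$ at $\kappa=0$, for which the same estimate holds. This operator is positive at small $\lambda$, which proves Theorem 1(a).

Next we separate from $\psi_1$ the part that dresses two resonant dimers:

$$\psi_1=T(Y)^{-1/2}\xi-\sqrt2g\,f\psi_2,\qquad f=\frac{\chi}{a+E}.$$

Equation (2) gives the identity

$$[T(Y)-g^2X_\tau]f\psi_2=\chi(1+\rho)\psi_2,\qquad\rho=\lambda\int_0^1\frac{E\,W(a')\,da'}{(a'+E)(a+a'+E)}\le\lambda\frac Ea\ln\Big(1+\frac aE\Big).\tag7$$

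Leaving aside $X_A+X_B$, the coefficient of $|\psi_2|^2$ becomes

$$E+2E(Z-1)+2g^2\!\int\!\chi f\rho\,d^4r=E\,[Z^2-\lambda^2I],\qquad I=\iint\frac{E\,W(a)W(a')\,da\,da'}{(a+E)(a'+E)(a+a'+E)}\le\frac{\pi^2}6 .$$

Here $Z=Z(E)$, and the equality follows by symmetrizing in $a,a'$. The terms involving $X_A+X_B=J^\dagger\sigma R(1+\tau)J$ are evaluated with

$$(1+\tau)Jf\psi_2=\Phi\psi_2,\qquad\Phi=\chi(r_1)\chi(r_2)\left[\frac1{a_1+E}+\frac1{a_2+E}\right].$$

The result is the exact expression

$$\mathcal F=\int E(Z^2-\lambda^2I)|\psi_2|^2-g^4\langle\Phi\psi_2,\sigma R\Phi\psi_2\rangle+2\,{\rm Re}\langle\xi,\Gamma_0+\Gamma_1\rangle+\langle\xi,(1-\mathcal N)\xi\rangle,\tag8$$

where $\mathcal N=\mathcal N_\tau+\mathcal N_A+\mathcal N_B$ and

$$\Gamma_0=-\sqrt2g\,T^{-1/2}\chi\rho\,\psi_2,\qquad\Gamma_1=\sqrt2g^3\,T^{-1/2}J^\dagger\sigma R\Phi\psi_2 .$$

The second term of Eq. (8) is the exchange interaction of two dimers. To evaluate it, let $r_{ij}=(q_{ij},k_i,l_j)$ refer to the pair $A_iB_j$, and set

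$$w=\frac{q_{11}+q_{22}}{\sqrt2}=\frac{q_{12}+q_{21}}{\sqrt2},\qquad Q=\frac{q_{11}-q_{22}}{\sqrt2},\qquad Q'=\frac{q_{12}-q_{21}}{\sqrt2}.$$

The exchange $\Pi_B$ sends $(P,Q)$ to

$$P'=P\cos2\alpha+Q\sin2\alpha,\qquad Q'=P\sin2\alpha-Q\cos2\alpha.\tag9$$

Let $E'=|P'|^2+\varepsilon$, $E_>=\max(E,E')$ and $h=1/R$. Define $b_{ij}=|r_{ij}|^2+E$ for $i=j$, and $b_{ij}=|r_{ij}|^2+E'$ for $i\ne j$. Then $b_{11}+b_{22}=h+E$ and $b_{12}+b_{21}=h+E'$. Changing variables from $Q$ to $P'$ shows that $\langle\Phi\psi_2,\Pi_BR\Phi\psi_2\rangle$ has the symmetric kernel

$$G(P,P')=\frac1{\sin^22\alpha}\int d^2w\,d^2k\,d^2l\;\frac{(h+E)(h+E')}h\prod_{i,j}\frac{\chi(r_{ij})}{b_{ij}}.$$

**Lemma 2.** *$G$ vanishes unless $E_>\le C$, and*

$$\Big|G-\frac{2\pi^5}{\sin^22\alpha}\ln_+\frac1{E_>}\Big|\le C.$$

*Proof.* The form factors bound $w$, $Q$ and $Q'$, and hence $P$ and $P'$ by Eq. (9). That equation also gives $|Q|,|Q'|\le C\sqrt{E_>}$. We split the integral at $|w|=C_0\sqrt{E_>}$, with $C_0$ large.

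In the outer region, put $b^0_{ij}=|w|^2/2+k_i^2+l_j^2$. Apart from the form factors, the integrand is

$$\left[\frac1{b^0_{22}b^0_{12}b^0_{21}}+\frac1{b^0_{11}b^0_{12}b^0_{21}}\right]\left[1+O\big(\sqrt{E_>}/|w|\big)\right].$$

In the first term, integrate over $k_1$ and $l_1$, and substitute $(k_2,l_2)=\frac{|w|}{\sqrt2}(\sinh t,\sinh t')$. This yields

$$\frac{2\pi^2}{|w|^2}\iint\frac{dt\,dt'}{\cosh(t+t')\cosh(t-t')}=\frac{\pi^4}{|w|^2}.$$

The second term gives the same value. The product of form factors differs from 1 by at most $C(|w|^2+|k|^2+|l|^2)^{1/4}$. With this weight inserted, the same integrals still converge and give $C|w|^{-3/2}$. Integrating over $C_0\sqrt{E_>}<|w|<\sqrt2$ produces $2\pi^5\ln_+(1/E_>)+O(1)$.

In the inner region, take $E'=E_>$ by symmetry. The integrand is at most $4(b_{11}^{-1}+b_{22}^{-1})/b_{12}b_{21}$. In the term with $b_{22}$, the integrals over $k_1,l_1$ give at most $\pi^2(E'+k_2^2)^{-1/2}(E'+l_2^2)^{-1/2}$. Since $b_{22}\ge|q_{22}||k_2l_2|^{1/2}$, the integrals over $k_2,l_2$ then give $C/(\sqrt{E'}|w-Q|)$. This has a bounded integral over $|w|\le C_0\sqrt{E'}$. The term with $b_{11}$ is treated identically. ∎

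**Lemma 3.** *Write $J^\dagger\Pi_BR\Phi\psi_2=\int d^2P\,G_P\,\psi_2(P)$. The function $G_P(P',r_{21})$ vanishes unless $E\le C$, and $\|T^{-1/2}G_P\|^2\le C[1+\lambda^{-1}\ln z(E)]$.*

*Proof.* Here $J^\dagger$ integrates over $r_{12}=(q_{12},k_1,l_2)$. By Eq. (9), $q_{12}$ can be traded for $P$ with a constant Jacobian, and the three form factors present bound $P$. Use $R\Phi\le2/b_{11}b_{22}$ and integrate over $k_1,l_2$ to get

$$0\le G_P\le\frac C{\sqrt{(E+|n_1|^2)(E+|n_2|^2)}},\qquad n_1=(q_{11},l_1),\quad n_2=(q_{22},k_2),$$

with support in $|n_1|,|n_2|\le1$. At fixed $P$, the vector $n=(n_1,n_2)\in\mathbb R^6$ is an affine coordinate for $(P',r_{21})$. The argument $Y$ of $T$ is comparable to $\varepsilon+|n-n_0|^2$, where $|n_0|\le C\sqrt E$.

Take $C_1$ large. The region $|n|\le C_1\sqrt E$ contributes at most $CE^{-2}\int d^6n/|n-n_0|^2\le C$. Outside it, $Y$ is comparable to $|n|^2$, and $|n_1|^{-2}|n_2|^{-2}$ is integrable over the unit sphere. That region contributes at most

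$$C\int_{C_1\sqrt E<|n|<\sqrt2}\frac{d|n|}{|n|\,z(|n|^2)}\le C[1+\lambda^{-1}\ln z(E)].\qquad∎$$

We now pass to logarithmic variables:

$$x=\lambda\ln(1/E)<L\equiv\lambda\ln(1/\varepsilon),\qquad z=1+\max(x,0),\qquad y(x,\hat P)=(\pi/\lambda)^{1/2}Ez\,\psi_2.$$

With the angular measure normalized to 1, we have $\|y\|^2=\int d^2P\,Ez^2|\psi_2|^2$. An overbar will denote the angular average. The logarithm in Lemma 2 becomes the operator

$$(\mathcal Ky)(x)=\frac c{z(x)}\int_0^L\min(x,x')\frac{\bar y(x')}{z(x')}\,dx'\quad(x>0),\qquad \mathcal Ky=0\quad(x\le0),$$

with $c$ given by Eq. (3). Regarding $\Gamma=\Gamma_0+\Gamma_1$ as an operator on $y$, Eq. (8) reads

$$\mathcal F=\langle y,(1-\eta_B\mathcal K-m-\mathcal B)y\rangle+2\,{\rm Re}\langle\xi,\Gamma y\rangle+\langle\xi,(1-\mathcal N)\xi\rangle .\tag{10}$$

Here $m=1-(Z^2-\lambda^2I)/z^2$ obeys $|m|\le C\lambda/z$, and Eq. (7) gives $\|\Gamma_0y\|^2\le C\lambda^3\|y/z\|^2$. By Lemma 2, the kernel of $\mathcal B$ is at most $C\lambda/z(x)z(x')$. By Lemma 3, the column of $\Gamma_1$ at $(x,\hat P)$ has squared norm at most $C\lambda(1+\ln z)/z^2$. Both are supported in $x>-C\lambda$. In Hilbert–Schmidt norm, uniformly in $\varepsilon$, we therefore have

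$$\|z^{1/4}\mathcal Bz^{1/4}\|_{\rm HS}\le C\lambda,\qquad\|\Gamma_1z^{1/4}\|^2_{\rm HS}\le C\lambda.\tag{11}$$

The weights $z^{1/4}$ are what keep the error from accumulating over infinitely many levels.

**Lemma 4.** *Let $\mathcal D=z^{-1/4}\mathcal Az^{-1/4}$, where $\mathcal A$ is real and symmetric and $\|\mathcal A\|\le\delta$ is small enough, depending only on $c$. Put $\Theta=s\ln(1+L)+\arctan2s$. There is a real $\vartheta$ with $|\vartheta|\le C\delta$ such that $1-\mathcal K-\mathcal D$ has a kernel exactly when $\Theta+\vartheta\in\pi\mathbb Z$. The kernel is then one-dimensional. If ${\rm dist}(\Theta,\pi\mathbb Z)>C\delta$, the negative index is $\lfloor\Theta/\pi\rfloor$.*

*Proof.* The equation $y=\mathcal Ky+\mathcal Dy$ is equivalent to $y=c\phi/z+\mathcal Dy$, where $\phi=0$ for $x\le0$ and

$$\phi''+\frac{c}{z^2}\phi=-F,\qquad F=\overline{\mathcal Dy}/z,\qquad\phi(0)=\phi'(L)=0.$$

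The homogeneous solutions are $\phi_1=\sqrt z\sin(s\ln z)$ and $\phi_2=\sqrt z\cos(s\ln z)$. Variation of constants gives $\phi=\beta_1\phi_1+\beta_2\phi_2$ and $\phi'=\beta_1\phi_1'+\beta_2\phi_2'$, with

$$\beta_1=\beta_0-\frac1s\int_0^x\phi_2F,\qquad\beta_2=\frac1s\int_0^x\phi_1F .$$

Put $\tilde y=z^{-1/4}y$. Since $z^{-3/4}\in L^2(0,\infty)$, both integrals are bounded by $C\|\mathcal A\tilde y\|$. Moreover $z^{-5/4}\phi_{1,2}\in L^2(0,\infty)$. Thus

$$\tilde y=\beta_0\,c\,z^{-5/4}\phi_1+\mathcal V\mathcal A\tilde y,\tag{12}$$

where the first term is set to zero for $x\le0$. The operator $\mathcal V$ is bounded and does not depend on $L$. It is the sum of $z^{-1/2}$ and a Volterra operator.

For small $\delta$, Eq. (12) has a unique solution, proportional to $\beta_0$. With $\beta_0=1$ it is real, $\beta_1(L)=1+O(\delta)$ and $\beta_2(L)=O(\delta)$. The remaining condition is

$$\phi'(L)=\sqrt{\frac{c}{1+L}}\,\big[\beta_1(L)\sin\Theta+\beta_2(L)\cos\Theta\big]=0,$$

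so $\vartheta=\arctan[\beta_2(L)/\beta_1(L)]$.

For $\mathcal D=0$, Sturm's theorem gives the index as the number of zeros of $\phi_1'$ in $(0,L)$, which is $\lfloor\Theta/\pi\rfloor$. Along the path $1-\mathcal K-t\mathcal D$ with $0\le t\le1$, the operator is positive definite up to the compact term $\mathcal K$. If ${\rm dist}(\Theta,\pi\mathbb Z)>C\delta$, it never has a kernel, so its index is constant. ∎

*Proof of Theorem 1(b,c).* For small $\lambda$ we have $\|\mathcal N\|\le1/2$. Eliminating $\xi$ from Eq. (10) leaves $1-\eta_B\mathcal K-\mathcal D$, with

$$\mathcal D=m+\mathcal B+\Gamma^\dagger(1-\mathcal N)^{-1}\Gamma=z^{-1/4}\mathcal Az^{-1/4},\qquad\|\mathcal A\|\le C\lambda.$$

If exactly one species is fermionic, $y$ is odd and $\mathcal Ky=0$. If both are, $-\eta_B\mathcal K=\mathcal K\ge0$. In either case the form is positive for every $\varepsilon\le1$, which proves (c).

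For bosons, the form is positive at $\varepsilon=1$, where $\mathcal K=0$. Lemma 4, applied to even $y$, gives $N(\varepsilon)=\lfloor\Theta/\pi\rfloor$ outside the windows $|\Theta-n\pi|\le C\lambda$. The $n$th window thus contains exactly one eigenvalue, counted with multiplicity. It satisfies $\Theta+\vartheta=n\pi$, which is Eq. (4).

It remains to show that $\vartheta$ converges as $\varepsilon\to0$. Extend $\mathcal A$ by zero to $x>L$, and note that $P\to\sqrt E\,\hat P$ at fixed $(x,\hat P)$. We check each ingredient of $\mathcal A$.

- The function $m(x)$ does not depend on $\varepsilon$.
- At fixed $E,E'>0$, the integrand of $G$ is bounded and compactly supported. Also $T^{-1/2}G_P$ is bounded by $C_E/|(P',r_{21})|$ on a bounded set. Dominated convergence and the bounds preceding Eq. (11) show that both operators in Eq. (11) converge in Hilbert–Schmidt norm.
- The operator $\Gamma_0z^{1/4}$ is the isometric change of variables $(x,\hat P)\to P$, followed by a uniformly bounded operator at fixed $P$ that converges pointwise. It converges strongly, as does its adjoint.
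- The kernels of $\mathcal N_\bullet$ increase as $\varepsilon\downarrow0$ and remain bounded as operators. Hence $\mathcal N$ and $(1-\mathcal N)^{-1}$ converge strongly.

So $\mathcal A$ converges strongly. Then so do $(1-\mathcal V\mathcal A)^{-1}$ and the solution of Eq. (12). Hence $\beta_1(L)$, $\beta_2(L)$ and $\vartheta$ converge. ∎

***Generalization to broad resonances and identical bosons.*** The series does not depend on weak coupling. Let $\mu$ be the supremum, over $\varepsilon>0$ and $j=A,B$, of the norm of the three-body operator $\mathcal N_j|_{\kappa=0}$. For bosons its kernel is nonnegative, so a trimer exists exactly when $\mu>1$. The hypothesis below therefore covers every trimer-free case except the borderline $\mu=1$.

**Theorem 2.** *Let $\lambda>0$ be arbitrary and suppose $\mu<1$. If both species are bosons, then*

$$N(\varepsilon)=\frac s\pi\ln\ln\frac1\varepsilon+O(1)\qquad(\varepsilon\to0).$$

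*Otherwise $N(\varepsilon)$ is bounded.*

*Proof.* Constants may now depend on $\lambda$, but not on $\varepsilon$. Write $\Psi=(y,\xi)$, and collect $m$, $\Gamma_0$ and $\mathcal N_\tau$ into one operator $\mathcal N_0$. Apart from the terms $\mathcal K$, $\mathcal B$ and $\Gamma_1$, the form (10) is $1-\mathcal N_0-\mathcal N_A-\mathcal N_B$.

*(i) Each of the three operators is at most $1-\delta$ for some $\delta>0$.* For $\mathcal N_A$ and $\mathcal N_B$ this is the hypothesis, since $\kappa$ only shifts $\varepsilon$ to $\varepsilon+|\kappa|^2$.

After separating parities in $P$, the operator $\mathcal N_0$ acts at fixed $E$. Its fibers are compact and norm continuous on $0\le E\le\infty$. They vanish at $E=\infty$ and reduce to $\mathcal N_\tau$ at $E=0$. Compactness and continuity at $E=0$ follow from Lemma 1 and $Z(0^+)=\infty$.

For $E>0$, the fiber $1-\mathcal N_0$ is strictly positive, because it is the reduced form of two decoupled pairs, each of nonnegative energy. At $E=0$, Eq. (7) is a Schur test giving $\mathcal N_\tau\le1-1/Z(a)$, so positivity is again strict. Compactness and continuity make the gap uniform.

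*(ii) The sum obeys a similar bound, up to a bounded number of states.* Restrict each operator to $Y_0\le Y\le1/Y_0$, and to the same range of $E$ for $y$. For small $Y_0$, this changes the sum by less than $\delta/4$ in norm. Indeed, small energies are suppressed by $Z^{-1/2}$ and large ones by the denominators.

The truncated $\mathcal N_A$ integrates a bounded kernel over the momentum of the free $A$ atom, with that of the free $B$ atom fixed. The truncated $\mathcal N_B$ does the reverse, and $\mathcal N_0$ integrates over $r$ at fixed $\pm P$. Any two of these sets of directions span $\mathbb R^6$. The product of two different truncated operators therefore has a bounded, compactly supported kernel, and a bounded Hilbert–Schmidt norm.

Choose a polynomial $p$ with $p(0)=0$, $|p|\le1/4$ on $[-C,1-\delta]$, and $p\ge1$ on $[1-\delta/2,3C]$. Here $C$ bounds the three norms. For the truncated operators, $p(\sum\mathcal N_i)-\sum p(\mathcal N_i)$ has bounded Hilbert–Schmidt norm, while $\sum p(\mathcal N_i)\le3/4$. Thus $\sum\mathcal N_i$ has a bounded number of eigenvalues above $1-\delta/2$. Undoing the truncation gives $1-\sum\mathcal N_i\ge\delta/4$ on a subspace of bounded codimension.

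*(iii) Counting.* Split $y=y_<+y_>$ at a fixed $x_0>0$, and put $\Psi_<=(y_<,\xi)$. On $\Psi_<$, the terms $\mathcal K$, $\mathcal B$ and $\Gamma_1$ have bounded Hilbert–Schmidt norms. Hence $\mathcal F[\Psi_<]\ge\frac\delta8\|\Psi_<\|^2$ on a subspace of bounded codimension.

Impose the further condition $\int\bar y_>/z\,dx=0$. It decouples $y_<$ from $y_>$ in $\mathcal K$. On $y_>$, it replaces $\mathcal K$ by the operator $\mathcal K_>$ with kernel $c[\min(x,x')-x_0]/z(x)z(x')$. The remaining cross terms are at most $C\|z^{-1/4}y_>\|\|\Psi_<\|$. On the resulting subspace,

$$\mathcal F\ge\langle y_>,(1-\eta_B\mathcal K_>-Cz^{-1/2})y_>\rangle ,$$

with $C$ independent of $x_0$. Setting $\Psi_<=0$ gives the opposite inequality with $+Cz^{-1/2}$.

The substitution $1+x=(1+x_0)(1+\tilde x)$ turns $\mathcal K_>$ into $\mathcal K$ and $C$ into $C(1+x_0)^{-1/2}$, which is small for large $x_0$. If a species is fermionic, the lower bound is then positive. For bosons, Lemma 4 applies to both comparison forms. Their indices are nondecreasing in $L$, so both equal $(s/\pi)\ln(1+L)+O(1)$. ∎

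A bare dimer–dimer interaction of finite rank changes $N(\varepsilon)$ by at most that rank, so it does not affect Theorem 2.

For a single bosonic species, replace $A^\dagger B^\dagger$ by $A^\dagger A^\dagger/\sqrt2$ in Eq. (1), with $\gamma=1$ and $\chi$ symmetric under exchange. Equation (2) and the coupling of $\psi_2$ to $\psi_1$ are unchanged. Eliminating $\psi_0$ now gives a sum over the six pairs of atoms that can form the dimer. One pair gives the self-energy, one gives $X_\tau$, and the other four give $2(X_A+X_B)$ on symmetric $\psi_1$. The exchange term is therefore doubled, as is the three-body operator that defines $\mu$. Both proofs apply otherwise unchanged, and **Theorems 1 and 2 hold for four identical bosons with $c=4\pi^2$.**

| System | Resonance | $s$ | $e^{\pi/s}$ |
|---|---|---|---|
| $AABB$, equal masses | $s$-wave | 4.41 | 2.04 |
| $AABB$, $^{133}$Cs and $^7$Li | $s$-wave | 10.17 | 1.36 |
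| Four identical bosons | $s$-wave | 6.26 | 1.65 |
| Three planar fermions [2] | $p$-wave | 4/3 | 10.55 |

TABLE I. The exponent $s$ for the tetramers, with the super Efimov trimers for comparison. In Theorem 1, $e^{\pi/s}$ is the limit of $\ln|E_{n+1}|/\ln|E_n|$.

***Experimental detection.*** The geometry requires no confinement of the atoms. It requires a Feshbach resonance that is active only in a thin sheet. This could be arranged by optical control [15], as Ref. [5] proposes for a point or a line. The thickness of the sheet would then set the cutoff. As for Efimov trimers at a narrow resonance [16], two-body data fix the levels, here through Eq. (4).

The series is much denser than that of the three planar fermions, but its states are still very shallow. For the Cs–Li mass ratio, Eq. (4) gives $\ln(1/|E_1|)=0.17/\lambda+O(1)$, so only the first levels are plausible targets. Since there are no shallow trimers, enhanced four-body loss near the resonance would be the natural signal. These remarks are qualitative. The theorems concern the Hamiltonian (1), and we have not treated background interactions between atoms or decay into deep molecules.
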